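\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\BF}{\mathcal{BF}}
\newcommand{\Lp}{L_p^{\mathrm{prim}}}
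\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ad}{ad}

\title[Fitting ideals of Selmer sheaves]{Fitting ideals of Selmer sheaves for the Rankin--Selberg convolution of Coleman families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF$ and $\GG$ be Coleman families through two newforms which are not twists of one another. We prove that the three-variable $p$-adic Rankin--Selberg $L$-function lies in the Fitting ideal of the Selmer sheaf of $\FF\otimes\GG$. This is the conjecture of Graham, Gulotta and Xu. We prove it without their hypotheses on the Galois image, on ramification and on trivial zeros, and with the primitive $p$-adic $L$-function in place of the imprimitive one. We also prove the opposite divisibility up to a bounded function.
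\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two objects live on the three-dimensional parameter space attached to a pair of Coleman families. One is Urban's $p$-adic $L$-function $L_p$ \cite{Urban,AI}, which Loeffler and Zerbes \cite{LZ16} recover from a family of Beilinson--Flach classes. The other is a coherent sheaf $\cS$, built from the Selmer complexes of Nekov\'a\v{r} \cite{Nek} and Pottharst \cite{Pot}, which interpolates Bloch--Kato Selmer groups in the critical range.

Graham, Gulotta and Xu \cite{GGX} compare these objects on a two-dimensional slice, on which the second weight is fixed and classical. Under four hypotheses they show that there the support of $\cS$ consists of zeros of $L_p$. They conjecture that, under the same hypotheses, the following question has a positive answer.
\begin{itemize}
\item Does the Fitting ideal of $\cS$ divide $L_p$ on the whole three-dimensional space?
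\end{itemize}
We show that it does, and that none of the four hypotheses is needed.

\subsection{Summary of results}\label{summary}

Fix a prime $p\geq5$. Let $f$ and $g$ be normalised cuspidal newforms of weights $k+2,k'+2\geq2$, levels $N_1,N_2$ prime to $p$, and characters $\varepsilon_f,\varepsilon_g$. Put $N=N_1N_2$. We fix one \emph{noble} $p$-stabilisation of each form. This means that the Hecke polynomial at $p$ has distinct roots and that, if the slope is critical, the local Galois representation at $p$ is not a sum of two characters.

Let $\FF$ and $\GG$ be the Coleman families through these stabilisations, over closed discs $V_1\ni k$ and $V_2\ni k'$ in the weight space $\WW$. Put
\[
Y=V_1\times V_2,\qquad X=Y\times\WW,\qquad M=M(\FF)^*\hat\otimes M(\GG)^*,\qquad \Mb=M(-\bj),
\]
where $M(-)$ is the associated Galois representation and $\bj$ is the universal character of $\WW$. The Selmer sheaf $\cS$ on $X$ is the second cohomology sheaf of a Selmer complex for $\Mb$ (see \S\ref{sheaf}).

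The function $L_p$ interpolates imprimitive $L$-values. Dividing it by explicit polynomials at the primes dividing $N$ gives a function $\Lp$, a priori meromorphic, which interpolates the $L$-values of the Galois representation itself (see \S\ref{Lfunction}).

\begin{theoremx}\label{A}
Suppose that $g$ is not a twist of $f$ by a Dirichlet character, which is automatic if $k\neq k'$. Let $V_1$ and $V_2$ be small enough. Then $\Lp$ is analytic and non-zero on every component of $X$, the sheaf $\cS$ is torsion, the ideal sheaf $\Fitt_0(\cS)$ is invertible, and
\[
(L_p)\subset(\Lp)\subset\Fitt_0(\cS).
\]
\end{theoremx}

This contains the conjecture in \cite[\S1.1]{GGX}. The big image, flatness of inertia, minimal ramification and trivial zero hypotheses made there are all absent, and the second stabilisation of $g$ plays no role. The residual representations may be reducible, and the forms may have complex multiplication. The case $\varepsilon_f\varepsilon_g=1$, in which the big image hypothesis always fails, is included. Thus the theorem applies to any two elliptic curves over $\QQ$ whose newforms are not twists of each other, at every prime $p\geq5$ where both have good reduction.

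Fitting ideals commute with base change, so the following is immediate.

\begin{corollary}
In the situation of Theorem \ref{A}:
\begin{enumerate}
\item for every $x\in X$, the dimension of the fibre $\cS_x$ is at most the order of vanishing of $\Lp$ at $x$;
\item for every $y\in Y$, classical or not, the Fitting ideal of the restriction of $\cS$ to $\{y\}\times\WW$ divides $\Lp(y,\cdot)$.
\end{enumerate}
\end{corollary}

At a critical point with no trivial zero, $\cS_x$ is dual to the Bloch--Kato Selmer group \cite[\S7.4]{GGX}.

The main conjecture in this setting is the equality $\Fitt_0(\cS)=(\Lp)$. We do not prove it. We do prove that it holds up to a bounded function.

\begin{theoremx}\label{B}
In the situation of Theorem \ref{A}, there is a bounded function $h\in\OO(X)$, non-zero on every component, such that
\[
h\cdot\Fitt_0(\cS)\subset(\Lp).
\]
Moreover, let $y\in Y$ and let $\WW_i$ be a component of $\WW$ on which $\Lp(y,\cdot)\neq0$. Then at all but finitely many points of $\{y\}\times\WW_i$, the length of the restriction of $\cS$ equals the order of vanishing of $\Lp(y,\cdot)$.
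\end{theoremx}

Theorem \ref{B} says nothing when $\FF$ is ordinary, since $L_p$ is then bounded. In positive slope $L_p$ is expected to have infinitely many zeros on each cyclotomic line, and the theorem accounts for all but finitely many of them.

\begin{remark}
The second inclusion in Theorem \ref{A} is strictly stronger than the conjecture. Suppose that $f$ and $g$ have trivial character, that $\ell$ exactly divides both levels, and that $a_\ell(f)a_\ell(g)>0$. Then $L_p/\Lp$ vanishes at $(k,k',(k+k')/2)$. So $L_p$ does not generate $\Fitt_0(\cS)$.
\end{remark}

The closest earlier result is due to Loeffler and Zerbes \cite{LZ25}. Using Sweeting's patched Kolyvagin classes \cite{Sw}, they obtain the divisibility in the cyclotomic variable for a fixed non-ordinary pair. For ordinary forms see \cite[Theorem 11.6.4]{KLZ}, and for Hida families see \cite{BO}. These works use Kolyvagin's method, which needs a big image.

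We instead restrict to a disc transverse to a given divisor of $X$, and twist by tame characters ramified at primes where the Euler factor is invertible. The first-order variation of the Selmer complex is computed by a scalar cochain evaluated at Frobenius elements, and commutators make this variation generic. This mechanism is not ours. It is developed by R.~Xu \cite{Xu}, who traces it to a manuscript of OpenAI and to work of Fan and Wan (see \cite[\S\S1.5, 1.7]{Xu}). In \cite{Xu} it is used at the height-one prime above $p$ of the Iwasawa algebra, and a big image hypothesis is kept at the other primes. We need a version in residue characteristic zero, which allows $(\varphi,\Gamma)$-module local conditions and self-dual fibres, and we prove it in \S\ref{bounding}.

The rest of the proof of Theorem \ref{A} removes the smoothing factor and the imprimitive Euler factors. When both families have complex multiplication by the same field we use Rubin's main conjecture instead. Theorem \ref{B} comes from Theorem \ref{A} and a comparison of growth rates.

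\subsection{Notation}

Coefficients lie in a finite extension $E/\QQ_p$ with ring of integers $\OO$, which we enlarge when convenient. We shrink $V_1$ and $V_2$ finitely many times without comment. The cyclotomic character $\chi$ has Hodge--Tate weight $1$ and identifies $\Gamma=\Gal(\QQ(\mu_{p^\infty})/\QQ)$ with $\ZZ_p^\times$. The universal character of $V_i$ is $\kappa_i$, and $w(\eta)$ is the derivative at $1$ of a character $\eta$ of $\ZZ_p^\times$. We write $\Frob_\ell$ for an arithmetic Frobenius.

For a prime divisor $Z$ of $X$, we write $\ord_Z$ and $\len_Z$ for order and length at its generic point. We call $Z$ \emph{vertical} if it is the product of a divisor of $Y$ and a component of $\WW$.

The letter $\Sigma$ denotes a finite set of primes containing those dividing $Np$, and $G_\Sigma$ is the Galois group of the maximal extension of $\QQ$ unramified outside $\Sigma\cup\{\infty\}$. We let $G_0\subset G_\Sigma$ be the subgroup fixing all $p$-power roots of unity and all $p$-power roots of the primes in $\Sigma$.

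\section{Families of Galois representations}

In this section we collect the global and local properties of $\Mb$ that replace the hypotheses of \cite{GGX}. From now on $g$ is not a twist of $f$.

\subsection{Galois images}

For $y\in Y$ let $\rho_1,\rho_2$ be the specialisations of $M(\FF)^*,M(\GG)^*$, taken over $\overline{\QQ}_p$. They are odd. They are irreducible, since this is an open condition. Their projective images are infinite, since the Sen weights of $\rho_i$ differ by $w(\kappa_i)+1\neq0$.

Two such representations are twists of each other if and only if their adjoints are isomorphic, which is a closed condition on $y$. It fails at $(k,k')$, because there a twisting character would have Hodge--Tate weight zero, hence finite order. So $\ad^0\rho_1\not\cong\ad^0\rho_2$ for all $y$.

Call $y$ \emph{general} if $\rho_1$ and $\rho_2$ are not induced from the same quadratic field. We say that we are in the \emph{CM case} if $f$ and $g$ have complex multiplication by the same field and $p$ splits in it.

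\begin{lemma}\label{general}
Outside the CM case, every $y\neq(k,k')$ is general.
\end{lemma}

\begin{proof}
Only finitely many quadratic fields $K$ are unramified outside $Np$. For each, the locus in $V_i$ where $\rho_i$ is induced from $K$ is Zariski closed. So we may assume that it is empty, the centre of $V_i$, or all of $V_i$. If both loci are non-empty, then $f$ and $g$ have complex multiplication by $K$, and so $p$ is inert in $K$. A form of weight $k_i+2$ with complex multiplication by $K$ then has slope $(k_i+1)/2$. The slope is constant on $V_i$, so both loci are points.
\end{proof}

\begin{proposition}\label{hyps}
Let $x=(y,\eta)\in X(E)$ with $y$ general, and put $U=\Mb_x$. Then, for any $\Sigma$:
\begin{enumerate}
\item[(H1)] $U$ is absolutely irreducible with infinite projective image;
\item[(H2)] there is no non-zero symmetric equivariant pairing $U\times U\to E(1)$;
\item[(H3)] there is $\tau\in G_0$ such that $\tau-1$ is invertible on $U$.
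\end{enumerate}
\end{proposition}

\begin{proof}
The Zariski closure of the projective image of $\rho_i$ is $\mathrm{PGL}_2$ or the normaliser of a torus. In the first case $\ad^0\rho_i$ is irreducible. In the second, \emph{dihedral}, case we have $\ad^0\rho_i=\varepsilon_{K_i}\oplus\Ind_{K_i}^{\QQ}\phi_i$, where $\phi_i$ is an anticyclotomic character of infinite order of a quadratic field $K_i$. Real quadratic fields have no such character, so $K_i$ is imaginary. The field $K_i$ is determined by the projective image of $\Ind\phi_i$.

We claim that $\Hom_{G_\Sigma}(\ad^0\rho_1,\ad^0\rho_2\otimes\varepsilon)=0$ if the character $\varepsilon$ is trivial or odd. If neither $\rho_i$ is dihedral, a non-zero map is an isomorphism. Then $\varepsilon\neq1$, and $\varepsilon^3=1$ by taking determinants, so $\varepsilon$ is even. If exactly one is dihedral, the constituents have different dimensions. If both are dihedral, then $K_1\neq K_2$, so a non-zero map forces $\varepsilon=\varepsilon_{K_1}\varepsilon_{K_2}$, which is even and non-trivial. This proves the claim.

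The representation $U$ is semisimple, and
\[
\mathrm{End}(U)=(1\oplus\ad^0\rho_1)\otimes(1\oplus\ad^0\rho_2),\qquad
\mathrm{Sym}^2U=\delta\otimes(1\oplus\ad^0\rho_1\otimes\ad^0\rho_2),
\]
where $\delta=\det\rho_1\det\rho_2\,\eta^{-2}$ is even. Since $\chi$ is odd, the claim gives (H1) and (H2).

For (H3), suppose first that one of the $\rho_i$, say $\rho_1$, is not dihedral. The group $G_0$ contains the second derived subgroup of $G_\Sigma$. By Goursat's lemma, the Zariski closure of its image under $(\rho_1,\rho_2)$ therefore contains $\mathrm{SL}_2\times\{1\}$. The function $\det(\sigma-1\mid U)$ is non-zero at $(-1,1)$, so it is non-zero at some element of $G_0$.

Now suppose that both are dihedral, and put $K=K_1K_2$. Choose $\sigma\in G_K$ with $\phi_1(\sigma)$ of infinite order, and $s\in G_{K_2}\setminus G_{K_1}$. The commutator $\sigma_1=[\sigma,s]$ lies in $G_K$ and fixes $\mu_{p^\infty}$. We have $\rho_2(\sigma_1)=1$, and $\rho_1(\sigma_1)$ has eigenvalues $\phi_1(\sigma)^{\pm1}$. Choose $\gamma\in G_K$ such that $\chi(\gamma)$ is an integer $m>1$. By Kummer theory $\tau=\sigma_1^m\gamma\sigma_1^{-1}\gamma^{-1}$ lies in $G_0$. Its eigenvalues on $U$ are $\phi_1(\sigma)^{\pm(m-1)}\neq1$.
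\end{proof}

\subsection{Local properties}\label{local}

\begin{lemma}\label{inertia}
Let $\ell\neq p$. The isomorphism class of $\rho_i|_{I_\ell}$ does not depend on $y$. The $I_\ell$-invariants of $M(\FF)$, $M(\GG)$, $\Mb$ and $\Mb^*(1)$ are locally direct summands, and their formation commutes with specialisation.
\end{lemma}

\begin{proof}
Each of the two families has a Weil--Deligne representation at $\ell$ \cite[Lemma 7.8.14]{BC}. Inertia acts on it through a finite group, so its type is constant. Suppose that the monodromy operator is not identically zero. Then the ratio of the Frobenius eigenvalues is $\ell^{\pm1}$ everywhere. The Weil--Deligne representation of a cuspidal newform is pure, so the monodromy is non-zero at the centre of the disc, and we may assume that it vanishes nowhere. This proves the first assertion. In each case the invariants are therefore the kernel of a map of vector bundles of constant rank, which gives the second.
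\end{proof}

The $(\varphi,\Gamma)$-modules of $M(\FF)^*$ and $M(\GG)^*$ have canonical triangulations, with submodule $\sF^+$ and quotient $\sF^-$ \cite[Theorem 6.3.2]{LZ16}. Write $\sF^o$ for the whole module. Tensor products of these give subquotients $\sF^{+o},\sF^{-+},\dots$ of the $(\varphi,\Gamma)$-module of $\Mb$. Put $\sF^\sharp=\sF^{+o}+\sF^{o+}$. It has quotient $\sF^{--}$, and $\sF^\sharp/\sF^{+o}=\sF^{-+}$.

Put $\alpha_\FF=a_p(\FF)$ and $\alpha_\GG=a_p(\GG)$. These units have constant absolute value, and we define $\lambda\geq0$ by $|\alpha_\FF\alpha_\GG|=p^{-\lambda}$. They are not constant, since $\alpha_\FF(k_1)$ is a Weil number of weight $k_1+1$ for classical $k_1$, and likewise for $\GG$.

Each of the four modules $\sF^{\pm\pm}$ has a basis on which $\varphi$ acts by a constant multiple of $\alpha_\FF^{\pm1}\alpha_\GG^{\pm1}$, and $\Gamma$ acts by $\eta^{-1}$ times a character depending only on $y$. For $\sF^{--}$ these scalars are exactly $(\alpha_\FF\alpha_\GG)^{-1}$ and $\eta^{-1}$.

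A rank one module over a field has non-zero $\HH^0$ or $\HH^2$ only if its parameter is $z^{-i}$ or $z^{i+1}|z|$ with $i\geq0$ \cite[\S6.2]{KPX}. This imposes one condition on $y$ and another on $\eta$. So there is a closed analytic subset $X^{\mathrm{exc}}$ of codimension at least $2$, outside which each $\RG(\QQ_p,\sF^{\pm\pm})$ is a line bundle placed in degree $1$.

\subsection{The Selmer sheaf}\label{sheaf}

As in \cite[\S8.2]{GGX}, take the local conditions $\Delta_p=\RG(\QQ_p,\sF^{+o})$ and $\Delta_v=\RG(G_v/I_v,\Mb^{I_v})$ for $v\neq p$, and set
\begin{equation}\label{cone}
\mathcal{C}=\mathrm{Cone}\Big(\RG(G_\Sigma,\Mb)\oplus\bigoplus_{v\in\Sigma}\Delta_v\longrightarrow\bigoplus_{v\in\Sigma}\RG(G_v,\Mb)\Big)[-1],\qquad\cS=\HH^2(\mathcal{C}).
\end{equation}
This complex does not depend on $\Sigma$. It is perfect and commutes with derived base change, by \cite[\S1]{Pot}, \cite[\S4.4]{KPX} and Lemma \ref{inertia}.

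\begin{lemma}\label{square}
Locally on $X$, the complex $\mathcal{C}$ is represented by a square matrix in degrees $1$ and $2$. Its determinant generates $\Fitt_0(\cS)$.
\end{lemma}

\begin{proof}
Since $\rho_1$ is never a twist of $\rho_2$, neither $\Mb_x$ nor $\Mb_x^*(1)$ has Galois invariants. So the fibres of $\mathcal{C}$ have no $\HH^0$ and, by duality, no $\HH^3$. Both $\RG(G_\Sigma,\Mb_x)$ and $\RG(\QQ_p,\sF^{-o}_x)$ have Euler characteristic $-2$, and the primes $v\neq p$ contribute $0$. Hence $\mathcal{C}$ has Euler characteristic $0$.
\end{proof}

We shall use two symmetries. Let $\omega$ be a Dirichlet character of conductor prime to $p$. The newforms attached to the twists by $\omega$ of the members of $\FF$ have constant level, by Lemma \ref{inertia}. They make up the Coleman family $\FF\otimes\omega$ through a noble form, whose Galois representation and triangulation are the twists of those of $\FF$. Hence $(\FF\otimes\omega,\GG\otimes\omega^{-1})$ and $(\FF,\GG)$ have the same Fitting ideal.

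Next put $\FF^*=\FF\otimes\varepsilon_f^{-1}$ and $\GG^*=\GG\otimes\varepsilon_g^{-1}$, and let $\iota$ be the involution $\bj\mapsto\kappa_1+\kappa_2+1-\bj$ of $X$. Then $\Mb^*(1)$, with the orthogonal local conditions, is the pullback under $\iota$ of the corresponding object for $(\FF^*,\GG^*)$. Duality \cite[Theorem 1.16]{Pot} transposes the matrix in Lemma \ref{square}. Therefore
\begin{equation}\label{duality}
\Fitt_0\cS(\FF,\GG)=\iota^*\Fitt_0\cS(\FF^*,\GG^*).
\end{equation}

\section{The $p$-adic $L$-function and Beilinson--Flach classes}

In this section we define $\Lp$ and show that it has the same two symmetries. We then state the results on Beilinson--Flach classes that we need.

\subsection{The primitive $p$-adic $L$-function}\label{Lfunction}

A point $(k_1,k_2,j)\in X$ with integer coordinates is \emph{critical} if $0\leq k_2<j\leq k_1$. At such a point let $f_1,f_2$ be the newforms attached to $\FF_{k_1},\GG_{k_2}$. Let $\alpha_i,\beta_i$ be their Hecke roots at $p$, where $\alpha_i$ is the $U_p$-eigenvalue. The function $L_p\in\OO(X)$ satisfies
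\begin{equation}\label{interp}
L_p(k_1,k_2,j)=c(k_1)\,i^{-k_2}\,\mathcal{E}_p\,\frac{j!\,(j-k_2-1)!}{(2\pi)^{2j+1-k_2}}\,L^{\mathrm{imp}}(f_1,f_2,1+j),
\end{equation}
where $c(k_1)\neq0$ depends only on $k_1$, and
\[
\mathcal{E}_p=\Big(1-\frac{p^j}{\alpha_1\alpha_2}\Big)\Big(1-\frac{p^j}{\alpha_1\beta_2}\Big)\Big(1-\frac{\beta_1\alpha_2}{p^{1+j}}\Big)\Big(1-\frac{\beta_1\beta_2}{p^{1+j}}\Big).
\]
See \cite{Urban,AI}, \cite[\S3.6]{GGX} and \cite[Proposition 2.10]{Loe}.

The Euler factor of $L^{\mathrm{imp}}$ at $\ell$ is formed from $M(f_1)^{I_\ell}\otimes M(f_2)^{I_\ell}$. That of the primitive $L$-function is formed from $(M(f_1)\otimes M(f_2))^{I_\ell}$. Using Lemma \ref{inertia} we therefore define
\[
\mathcal{E}_\ell=\det\Big(1-\Frob_\ell^{-1}\ \Big|\ \Mb^*(1)^{I_\ell}\big/\big(M(\FF)^{I_\ell}\hat\otimes M(\GG)^{I_\ell}\big)(1+\bj)\Big),\qquad
\Lp=L_p\Big/\prod_{\ell\mid N}\mathcal{E}_\ell .
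\]
Away from the zeros of the $\mathcal{E}_\ell$, the function $\Lp$ satisfies \eqref{interp} with the primitive $L$-function.

\begin{lemma}\label{analytic}
\begin{enumerate}
\item The function $L_p$ is non-zero on every component of $X$.
\item If $Z$ is vertical, then $\ord_Z\Lp=\ord_ZL_p$.
\item If $Z$ is not vertical, then
\[
\ord_Z\Lp(\FF,\GG)=\ord_Z\Lp(\FF\otimes\omega,\GG\otimes\omega^{-1})=\ord_{\iota Z}\Lp(\FF^*,\GG^*).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every component contains critical points with $2j>k_1+k_2+2$. At such a point the Euler product converges absolutely, and $\mathcal{E}_p\neq0$ by purity. This proves (1). Part (2) holds because $\mathcal{E}_\ell$ is a polynomial in $\ell^{-\bj}$ over $\OO(Y)$ with constant term $1$.

For (3), let $L'$ be either $\Lp(\FF\otimes\omega,\GG\otimes\omega^{-1})$ or $\iota^*\Lp(\FF^*,\GG^*)$. Both operations preserve $\mathcal{E}_p$. Twisting does not change the primitive complex $L$-function. Duality changes the completed $L$-function by its $\varepsilon$-factor, whose conductor is prime to $p$ and is constant by Lemma \ref{inertia}.

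Hence there is a $p$-adic unit $C$ such that the values of $r=C^{\bj}L'/\Lp$ at critical points outside a divisor depend only on $(k_1,k_2)$. The pairs of critical points with the same $(k_1,k_2)$ are Zariski dense in $Y\times\WW_i\times\WW_i$, for each component $\WW_i$. So $r(y,\eta)=r(y,\eta')$ identically on this space, and the divisor of $r$ is vertical.
\end{proof}

Let $X_0\subset X$ be the locus $2w(\eta)=w(\kappa_1)+w(\kappa_2)$. Note that $X_0\cap\iota X_0=\emptyset$.

\begin{lemma}\label{twist}
There is a finite set of Dirichlet characters, unramified outside $N$, with the following property. For each $x\notin X_0$ it contains an $\omega$ such that none of the factors $\mathcal{E}_\ell$ of $(\FF\otimes\omega,\GG\otimes\omega^{-1})$ vanishes at $x$.
\end{lemma}

\begin{proof}
We choose the $\ell$-part of $\omega$ separately for each $\ell\mid N$. Let $r_1$ and $r_2$ be the fibres at $x$ of $M(\FF)$ and $M(\GG)(1+\bj)$, restricted to $G_\ell$. Let $J$ be the generalised $1$-eigenspace of Frobenius on $(r_1\otimes r_2)^{I_\ell}$. We must arrange that $J\subset r_1^{I_\ell}\otimes r_2^{I_\ell}$, and we may assume that $J\neq0$.

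Up to a character of finite order, $\det r_1\det r_2$ comes from a character of $\Gamma$ of weight $2w(\eta)-w(\kappa_1)-w(\kappa_2)\neq0$. So it is non-trivial on $G_\ell$. A non-zero invariant tensor in $r_1\otimes r_2$ thus cannot have rank two. It has the form $e_1\otimes e_2$, where $G_\ell$ acts on $e_1$ and $e_2$ by characters $\mu$ and $\mu^{-1}$. Choose the $\ell$-part of $\omega$ so that $\mu$ becomes unramified. By Lemma \ref{inertia}, only finitely many characters arise in this way.

Let $\mu_i$ be the character on $r_i/\langle e_i\rangle$. Then $\mu_1\mu_2\neq1$, so one of $\mu_1\mu^{-1}$ and $\mu\mu_2$ is non-trivial, say the first. The quotient of $r_1\otimes r_2$ by $e_1\otimes r_2$ then has no trivial constituent. Hence $J\subset(e_1\otimes r_2)^{I_\ell}=e_1\otimes r_2^{I_\ell}$.
\end{proof}

\subsection{Beilinson--Flach classes}\label{BFsection}

We first recall Perrin-Riou's map in rank one \cite[\S6.2]{LZ16}. Let $\cR$ be the Robba ring over $\OO(Y)$ in the variable $\pi$, and let $\cR^+$ be its subring of power series. Consider a module $\cR e$ with $e$ fixed by $\Gamma$ and $\varphi(e)=ue$, where $u$ is a non-constant unit. Its Iwasawa cohomology is $(\cR e)^{\psi=1}=(\cR^+e)^{\psi=1}$. The operator $1-\varphi$ maps this to $(\cR^+e)^{\psi=0}$, which the Mellin transform identifies with $\OO(X)$.

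For $n$ large, $\sum_{i\geq0}\varphi^i$ converges on $\pi^n\cR^+e$. So the image of $1-\varphi$ contains the bounded function $\prod_{0\leq i<n}(\gamma-\chi(\gamma)^i)$, where $\gamma$ is a topological generator of $\Gamma$. Applying this to $\sF^{--}$, and after a twist to $\sF^{-+}$, gives $\OO_X$-linear maps
\[
\Col^{\pm}\colon\HH^1(\QQ_p,\sF^{-\pm})\longrightarrow\OO_X .
\]
The image of $\Col^\pm$ contains a bounded function $h^\pm$ which is non-zero on every component.

For $c$ prime to $Np$, put $\nu(c)=c^{2\bj-\kappa_1-\kappa_2-2}\varepsilon_f(c)^{-1}\varepsilon_g(c)^{-1}\in\OO(X)^\times$.

\begin{theorem}[Kings--Loeffler--Zerbes, Loeffler--Zerbes]\label{BF}
Let $c>1$ be prime to $6Np$. For squarefree $m$ prime to $6cNp$ there are classes ${}_c\BF_m\in\HH^1(\QQ(\mu_m),\Mb)$, unramified outside $mNp$, with the following properties.
\begin{enumerate}
\item We have $\cores^{\QQ(\mu_m)}_{\QQ}{}_c\BF_m=\big(\prod_{\ell\mid m}q_\ell\big)\,{}_c\BF_1$, where $q_\ell\in\OO(X)^\circ$ satisfies
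\[
q_\ell\equiv-\ell^{\bj}\det(1-\ell^{-1}\Frob_\ell\mid\Mb)\pmod{(\ell-1)\OO(X)^\circ}.
\]
\item The class ${}_c\BF_m$ comes from cohomology with coefficients in the space $D_\lambda(\Gamma,M)$ of distributions of order $\lambda$. Its restriction to $\QQ(\mu_{mp^\infty})$ is represented by a cocycle whose values are bounded in $D_\lambda(\Gamma,M)$, independently of $m$.
\item At every prime above $p$, the image of ${}_c\BF_m$ in the cohomology of $\sF^{--}$ is zero.
\item Let $d>1$ be prime to $6mNp$, and let $\sigma_c,\sigma_d\in\Gal(\QQ(\mu_m)/\QQ)$ correspond to $c,d$. Then
\[
d^2\big(1-\nu(d)\sigma_d^2\big)\,{}_c\BF_m=c^2\big(1-\nu(c)\sigma_c^2\big)\,{}_d\BF_m .
\]
\item By (3), ${}_c\BF_1$ defines a section of $\HH^1(\QQ_p,\sF^{-+})$. There is $a_0\in\OO(Y)$ such that $a_0\Col^+({}_c\BF_1)$ equals $(1-\nu(c))L_p$ up to a unit.
\end{enumerate}
\end{theorem}

\begin{proof}
The classes are those of \cite[Theorem 5.4.2]{LZ16}. For (1) see \cite[\S\S4.3--4.4]{GGX}.

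The growth estimate \cite[Proposition 5.4.1]{LZ16} is obtained from a congruence between integral classes, by applying maps of coefficient modules which do not involve $m$. Its constant is therefore independent of $m$, and \cite[Proposition 2.3.3]{LZ16} turns it into (2). The same uniformity is used in \cite[\S8.1]{LZ16} and \cite[\S4.4]{GGX}.

Part (3) is \cite[Theorem 7.1.2]{LZ16}. Part (4) is the image of the corresponding identity for Rankin--Iwasawa classes \cite[\S5.2]{KLZ}; it passes to families in the same way as the norm relations. Part (5) is the explicit reciprocity law \cite[Theorem 7.1.5]{LZ16}, in which $a_0$ accounts for the pairing with $\eta_\FF\otimes\omega_\GG$.
\end{proof}

\section{Bounding Selmer groups over a disc}\label{bounding}

In this section we bound the second cohomology of a Selmer complex over a disc, using only (H1)--(H3). Modular forms do not appear. The origin of the method was described in \S\ref{summary}.

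\subsection{Norm systems}\label{setup}

Put $\Lambda=\OO[[t]]$ and $R=E[[t]]$. Let $T$ be a finite free $\Lambda$-module with a continuous action of $G_\Sigma$. Put $T_0=T/tT$, $U=T_0[1/p]$ and $U'=U^*(1)$. We assume that $U$ satisfies (H1)--(H3).

For $v\in\Sigma$ let $\Delta_v\to\RG(G_v,T)\otimes R$ be a morphism of perfect complexes over $R$, with cone $Q_v$. Let $C$ be the resulting Selmer complex, formed as in \eqref{cone}. Tensor products of complexes are derived. We assume:
\begin{enumerate}
\item[(L)] $\Delta_v\otimes E$ has cohomology only in degrees $0,1$, and $Q_v\otimes E$ only in degrees $1,2$.
\end{enumerate}
Then $\HH^0(Q_v)=0$ and $\HH^1(Q_v)$ is torsion-free. So $L_v=\HH^1(\Delta_v)$ is a saturated submodule of $\HH^1(G_v,T)\otimes R$, and $\HH^1(C)$ is the submodule of $\HH^1(G_\Sigma,T)\otimes R$ cut out by the $L_v$.

Let $A\subset\HH^1(G_\Sigma,U)$ be cut out by the subspaces $\overline{L}_v=\HH^1(\Delta_v\otimes E)$, and let $B\subset\HH^1(G_\Sigma,U')$ be cut out by their orthogonal complements. By Poitou--Tate duality, the cohomology of $C\otimes E$ is $A$ in degree $1$, the dual of $B$ in degree $2$, and zero otherwise.

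Call a field $K$ \emph{admissible} if it is the compositum of the degree $p^n$ subfields of $\QQ(\mu_{\ell_1}),\dots,\QQ(\mu_{\ell_r})$, for some $n$ and distinct primes $\ell_i\equiv1\bmod p^n$ outside $\Sigma$, and every prime of $\Sigma$ splits completely in $K$. Cohomology over $K$ is taken with ramification allowed at $\Sigma$ and at the $\ell_i$.

\begin{definition}
A \emph{norm system} consists of a class $z\in\HH^1(G_\Sigma,T)$, classes $z_K\in\HH^1(K,T)$ for all admissible $K$, and elements $q_\ell\in\Lambda$, such that:
\begin{enumerate}
\item $\cores^K_{\QQ}z_K=q_{\ell_1}\cdots q_{\ell_r}z$;
\item $q_\ell\to-\det(1-\sigma\mid T)$ along any sequence of primes with Frobenius elements converging to an element $\sigma\in G_0$;
\item the localisations of $z$ and of $z_K$ at all places above $v\in\Sigma$ have image in $L_v$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{machine}
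Assume that $\dim A=\dim B+1$, and that there is a norm system with $z\neq0$ in $\HH^1(C)$. Then $\HH^1(C)$ is free of rank one over $R$, and
\[
\len\HH^2(C)\leq\len\big(\HH^1(C)/Rz\big).
\]
\end{theorem}

The proof occupies the next three subsections.

\subsection{A family of bilinear forms}

Let $H$ be the kernel of the action of $G_\Sigma$ on $U\oplus E(1)$.

\begin{lemma}\label{restriction}
Restriction to $H$ is injective on $\HH^1(G_\Sigma,U)$ and on $\HH^1(G_\Sigma,U')$.
\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak{g}$ of $G_\Sigma/H$ acts faithfully and semisimply on $U\oplus E(1)$, so it is reductive. By (H1) it has no invariants on $U$ or $U'$. Hence $\HH^1(\mathfrak{g},U)=\HH^1(\mathfrak{g},U')=0$ by \cite[Theorem 10]{HS}. Lazard's comparison theorem \cite[V.2.4.10]{Laz} gives the same vanishing for $G_\Sigma/H$.
\end{proof}

Choose cocycles representing the elements of $A$ and $B$, depending linearly on the classes. Let $a\in A$ and $b\in B$. The class of $a\cup b$ in $\HH^2(G_\Sigma,E(1))$ has all its local invariants zero, so it vanishes. Thus there is a continuous cochain $e$ with $de=-a\cup b$, that is,
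\begin{equation}\label{cochain}
e(\sigma\sigma')=e(\sigma)+\sigma e(\sigma')+\langle a(\sigma),\sigma b(\sigma')\rangle .
\end{equation}
It is unique up to a cocycle with values in $E(1)$, and by Kummer theory such cocycles vanish on $G_0$.

Fix a basis of $\ZZ_p(1)$. Call $\sigma\in G_0$ \emph{regular} if $\sigma-1$ is invertible on $U$, and hence on $U'$. For regular $\sigma$ we obtain a bilinear form on $A\times B$, a variant of the R\'edei symbol:
\[
[a,b]_\sigma=e(\sigma)+\langle(\sigma-1)^{-1}a(\sigma),b(\sigma)\rangle\in E .
\]
This construction, like those below, commutes with finite extensions of $E$.

\begin{lemma}\label{nondeg}
There are regular elements $\sigma_1,\dots,\sigma_r$ such that, for all non-zero $a\in A\otimes\overline{E}$ and $b\in B\otimes\overline{E}$, some $[a,b]_{\sigma_i}$ is non-zero.
\end{lemma}

\begin{proof}
Choose $\sigma_1,\dots,\sigma_r$ whose forms span the same space as all the forms $[\ ,\ ]_\sigma$. Enlarge $E$, and suppose that $a,b\neq0$ and that $[a,b]_\sigma=0$ for every regular $\sigma$.

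Let $\gamma$ be the commutator of two elements $h_1,h_2\in H$. Then $\gamma\in G_0\cap H$ and $a(\gamma)=b(\gamma)=0$. With $\tau$ as in (H3), the element $\gamma\tau$ is regular, and \eqref{cochain} gives
\[
0=[a,b]_{\gamma\tau}-[a,b]_\tau=e(\gamma)=\langle a(h_1),b(h_2)\rangle-\langle a(h_2),b(h_1)\rangle .
\]
Let $J\subset U\oplus U'$ be the span of the vectors $(a(h),b(h))$ for $h\in H$. It is a subrepresentation. By Lemma \ref{restriction} and irreducibility, it surjects onto both factors. The displayed identity says that $J$ is isotropic for the standard symplectic form on $U\oplus U'$. So $J$ is the graph of an isomorphism $U\to U'$, and the associated pairing $U\times U\to E(1)$ is symmetric. This contradicts (H2).
\end{proof}

\subsection{Patching}\label{patching}

Fix $\sigma_1,\dots,\sigma_r$ as in Lemma \ref{nondeg}. By Chebotarev's theorem we can choose distinct primes $\ell_{i,n}\notin\Sigma$, with Frobenius elements converging to $\sigma_i$ as $n\to\infty$. We may ask that these elements fix the $p^n$-th roots of unity and the $p^n$-th roots of the primes in $\Sigma$. Then $\ell_{1,n},\dots,\ell_{r,n}$ define an admissible field $K_n$.

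Let $\theta_{i,n}\colon G_{\QQ}\to\ZZ/p^n$ be a surjective character of conductor $\ell=\ell_{i,n}$. By local duality we can normalise it so that
\begin{equation}\label{normalise}
\inv_\ell(\theta_{i,n}\cup\beta)=\beta(\Frob_\ell)\quad\text{for all unramified }\beta\in\HH^1(G_\ell,\ZZ/p^n(1)).
\end{equation}

Put $\Lambda_\infty=\Lambda[[x_1,\dots,x_r]]$ and $\Lambda_n=\Lambda_\infty/((1+x_i)^{p^n}-1)_i$. Let $T_n$ be $T\otimes\Lambda_n$ twisted by $\prod_i(1+x_i)^{\theta_{i,n}}$, and let $\Sigma_n=\Sigma\cup\{\ell_{i,n}\}_i$. Shapiro's lemma identifies $\HH^1(G_{\Sigma_n},T_n)$ with $\HH^1(K_n,T)$, and identifies setting $x=0$ with corestriction.

The complex $\RG(G_{\Sigma_n},T_n)$ is perfect, lies in degrees $[0,2]$ and commutes with base change \cite[\S4.2]{Nek}. Let $P_n$ be its minimal free model over the local ring $\Lambda_n$. The ranks of $P_n$ are the dimensions of the cohomology groups of the residual representation. They are bounded independently of $n$, since only $r$ primes have been added to $\Sigma$. Fix finite free models $P$ and $P_{\loc}$ for $\RG(G_\Sigma,T)$ and $\bigoplus_{v\in\Sigma}\RG(G_v,T)$, and a cocycle in $P$ representing $z$. For each $n$ we have the following data.
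\begin{itemize}
\item A localisation map $\loc_n\colon P_n\to P_{\loc}\otimes\Lambda_n$. The target has this form because the primes of $\Sigma$ split completely in $K_n$.
\item An inflation map $i_n\colon P\to P_n\otimes_{\Lambda_n}\Lambda$, and a homotopy between $\loc_n\circ i_n$ and the localisation map of $P$.
\item A null-homotopy for multiplication by $\prod_i\det(\ell_{i,n}^{-1}\Frob_{\ell_{i,n}}-1\mid T)$ on the cone of $i_n$. It exists because this cone is homotopy equivalent to the sum of the two-term complexes $\Frob_{\ell_{i,n}}-1\colon T(-1)\to T(-1)$.
\item A cocycle $z_n\in P_n^1$ representing $z_{K_n}$, and a cochain whose coboundary is the difference between $z_n|_{x=0}$ and $\prod_iq_{\ell_{i,n}}\cdot i_n(z)$.
\end{itemize}

After choosing bases, these data and the differentials are matrices of bounded size. Lift them to the compact rings $\Lambda_\infty$ and $\Lambda$, and pass to a subsequence along which they converge. The kernels of $\Lambda_\infty\to\Lambda_n$ tend to zero, so the limits satisfy the same identities. We obtain data $(P_\infty,\loc_\infty,i_\infty,z_\infty)$ over $\Lambda_\infty$. Modulo any open ideal, they agree with the data of level $n$ for all large $n$ in the subsequence.

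The element $\prod_i\det(\sigma_i-1\mid T)$ is a unit of $R$. So $i_\infty\otimes R$ is a quasi-isomorphism, and it identifies the class of $z_\infty|_{x=0}$ with a unit multiple of $z$.

Let $L^\circ\subset P^1_{\loc}$ be the module of cocycles whose class has image in $\bigoplus_vL_v$. Then $\loc_n(z_n)\in L^\circ\otimes\Lambda_n$. Finitely generated submodules are closed, so $\loc_\infty(z_\infty)\in L^\circ\otimes\Lambda_\infty$.

Put $R_\infty=E[[t,x_1,\dots,x_r]]$ and
\[
C_\infty=\mathrm{Cone}\Big((P_\infty\otimes R_\infty)\oplus\bigoplus_v(\Delta_v\otimes R_\infty)\longrightarrow P_{\loc}\otimes R_\infty\Big)[-1].
\]
We have shown that $C_\infty\otimes R\cong C$, and that a unit multiple of $z$ lifts to $\HH^1(C_\infty)$. Put $s=\dim B$. The minimal model of $C_\infty$ is a matrix
\[
\Phi\colon R_\infty^{s+1}\longrightarrow R_\infty^{s}
\]
in degrees $1$ and $2$, with entries in the maximal ideal. Let $\Phi_1(x)$ be the linear part of $\Phi|_{t=0}$. For $\xi\in E^r$ we regard $\Phi_1(\xi)$ as a map $A\to E^s$.

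\subsection{Proof of Theorem \ref{machine}}

\begin{lemma}\label{bockstein}
Let $\xi\in\overline{E}^r$ and $a\in A\otimes\overline{E}$ satisfy $\Phi_1(\xi)a=0$. Then $\sum_i\xi_i[a,b]_{\sigma_i}=0$ for all $b\in B$.
\end{lemma}

\begin{proof}
We may enlarge $E$ and assume that $\xi\in\OO^r$. Map $R_\infty$ to the dual numbers $E[\epsilon]$ by $t\mapsto0$ and $x_i\mapsto\xi_i\epsilon$. By hypothesis $a$ lifts to $\HH^1(C_\infty\otimes E[\epsilon])$. After scaling $a$ we get a class in $\HH^1(P_\infty\otimes\OO[\epsilon])$ lifting $i_\infty(a)$. Its localisation at $v\in\Sigma$ is $a+\epsilon y_v$, where $y_v\in\HH^1(G_v,T_0)$ has image in $\overline{L}_v$.

Scaling $a$ and $b$ further, we may assume that $a$, $b$ and $e$ are integral, that $a(\sigma_i)=(\sigma_i-1)u_i$ with $u_i\in T_0$, and that $b(\sigma_i)\in(\sigma_i-1)T_0^*(1)$.

Fix $m$, work modulo $p^m$, and take $n$ large in our subsequence. Put $\theta=\sum_i\xi_i\theta_{i,n}$. Our class gives a cocycle $a+\epsilon a'$ on $G_{\Sigma_n}$ with values in $(T_0/p^m)[\epsilon]$ twisted by $1+\epsilon\theta$. The cocycle condition reads $da'=-\theta\cup a$. Therefore
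\[
\zeta=a'\cup b+\theta\cup e
\]
is a $2$-cocycle on $G_{\Sigma_n}$ with values in $(\OO/p^m)(1)$. We compute its local invariants.

At $v\in\Sigma$ the character $\theta$ vanishes and $a'$ represents $y_v$. So $\inv_v\zeta=\inv_v(y_v\cup b)=0$.

Let $\ell=\ell_{i,n}$. Since $\Frob_\ell$ is close to $\sigma_i$, on $G_\ell$ we have $a=du_i$, and $b$ is a coboundary. On $G_\ell$ write
\[
\zeta=(a'-\theta\cup u_i)\cup b+\theta\cup(e+u_i\cup b).
\]
Both expressions in parentheses are cocycles. The first term is a coboundary because $b$ is one. The cocycle $e+u_i\cup b$ is unramified, and its value at $\Frob_\ell$ is $[a,b]_{\sigma_i}$. The characters $\theta_{j,n}$ with $j\neq i$ are unramified at $\ell$ and contribute nothing. So \eqref{normalise} gives $\inv_\ell\zeta=\xi_i[a,b]_{\sigma_i}$.

The local invariants add up to zero. This proves the lemma modulo $p^m$, and $m$ is arbitrary.
\end{proof}

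\begin{proof}[Proof of Theorem \ref{machine}]
If $s=0$ there is nothing to prove. Suppose that $s\geq1$, and work over $\overline{E}$.

Let $a\neq0$. By Lemma \ref{nondeg}, the map $\xi\mapsto\sum_i\xi_i[a,\cdot\,]_{\sigma_i}$ surjects onto the dual of $B$, so its kernel has codimension $s$. By Lemma \ref{bockstein} this kernel contains the kernel of $\xi\mapsto\Phi_1(\xi)a$. The latter map is therefore surjective. In other words, $\Phi_1$ is $1$-generic in the sense of Eisenbud \cite{Eis}.

It follows that, for each non-zero row vector $\beta$, the equation $\beta\Phi_1(\xi)=0$ imposes $s+1$ independent conditions on $\xi$. Letting $\beta$ vary in $\mathbb{P}^{s-1}$, we see that the locus where $\Phi_1(\xi)$ has rank less than $s$ has dimension at most $(r-s-1)+(s-1)=r-2$. So the maximal minors of $\Phi_1$ are not all zero and have no common factor.

The maximal minors of $\Phi$ are then coprime in the factorial ring $R_\infty$. Indeed, the minors of $\Phi_1$ are the degree $s$ parts of those of $\Phi|_{t=0}$, and there are no terms of lower degree. A common prime factor would therefore be non-zero at $t=0$, and its initial form there would divide all the minors of $\Phi_1$.

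Consequently $\ker\Phi$ is generated by the vector of signed maximal minors. Setting $x=0$, we find that $z$ is an $R$-multiple of the vector of signed maximal minors of $\Phi|_{x=0}$. As $z\neq0$, this matrix has rank $s$. Its cokernel $\HH^2(C)$ thus has finite length $l$, its maximal minors generate $(t^l)$, and its kernel $\HH^1(C)$ is saturated of rank one. Hence $z\in t^l\HH^1(C)$.
\end{proof}

\subsection{Dividing a norm system}

The next lemma will remove the factor $1-\nu(c)$ from the reciprocity law.

\begin{lemma}\label{divide}
Let $(z,z_K)$ be a norm system. Suppose that, for each admissible $K$, the image $\bar z_K\in\HH^1(K,U)$ is fixed by $\Gal(K/\QQ)$. Then $p^m(z,z_K)$ is $t$ times a norm system, for some $m$.
\end{lemma}

\begin{proof}
Restricting the norm relation to $K$ gives
\begin{equation}\label{trace}
[K:\QQ]\,\bar z_K=\prod_iq_{\ell_i}(0)\cdot\bar z|_K .
\end{equation}
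As in \S\ref{patching}, choose admissible fields $K_n$ of degree $p^n$ and prime conductor $\ell_n$ with $\Frob_{\ell_n}\to\tau$. Then $q_{\ell_n}(0)$ has a non-zero limit. The group $G_K$ surjects onto $G_\Sigma$ for every admissible $K$. Evaluating \eqref{trace} at a lift of $h\in H$, we get $q_{\ell_n}(0)\bar z(h)\in p^nT_0$ for all $n$. Thus $\bar z(h)=0$, and $\bar z=0$ by Lemma \ref{restriction}. Now \eqref{trace} shows that every $\bar z_K$ is zero.

So the image of $z_K$ in $\HH^1(K,T_0)$ is torsion. It is killed by the order $p^m$ of the finite group $\HH^0(G_\Sigma,U/T_0)$. Hence $p^mz_K=tz_K'$, and likewise $p^mz=tz'$. Multiplication by $t$ is injective on all these cohomology groups, so the new classes satisfy the norm relations. They satisfy the local conditions because the $L_v$ are saturated.
\end{proof}

\section{The Fitting ideal of the Selmer sheaf}

In this section we prove Theorem \ref{A}. Since $X$ is smooth, by Lemmas \ref{square} and \ref{analytic}(1) it is enough to show that
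\begin{equation}\label{goal}
\len_Z\cS\leq\ord_Z\Lp\quad\text{for every prime divisor }Z\text{ of }X.
\end{equation}
Until \S\ref{CM} we assume that we are not in the CM case.

\subsection{The imprimitive bound}

\begin{proposition}\label{imprimitive}
For every prime divisor $Z$ we have $\len_Z\cS\leq\ord_ZL_p$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of a disc.} If the character $\nu$ is not identically trivial on $Z$, choose $c$ with $\ord_Z(1-\nu(c))=0$. Otherwise choose any $c$. In the second case $\nu(c)=\exp(w\log c)$ near $Z$, where $w=2w(\eta)-w(\kappa_1)-w(\kappa_2)-2$. So $\ord_Z(1-\nu(c))=1$. Let $\Sigma$ be the set of primes dividing $6cNp$.

By Lemma \ref{general}, we can choose a smooth point $x=(y,\eta)$ of $Z$ outside $X^{\mathrm{exc}}$ with $y$ general. We also require $x$ to lie on no component other than $Z$ of the divisors of the following:
\begin{itemize}
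\item the functions $L_p$ and $1-\nu(c)$;
\item the determinants of $1-\Frob_v$ on $\Mb^{I_v}$ and $\Mb^*(1)^{I_v}$, for $v\in\Sigma\setminus\{p\}$;
\item the ideal $\Fitt_0(\cS)$, if it is non-zero on the component of $X$ containing $Z$.
\end{itemize}
Take a closed disc through $x$, transverse to $Z$, with coordinate $t$ vanishing at $x$. Let $\tau$ be as in Proposition \ref{hyps}. After shrinking the disc and rescaling $t$, the Galois action on $\Mb$ is given by matrices over $\OO\langle t\rangle\subset\Lambda$. This defines a module $T$ as in \S\ref{setup}. We may also assume that $\det(\tau-1\mid T)$ divides a power of $p$ in $\Lambda$. It now suffices to prove that $\len\HH^2(\mathcal{C}\otimes R)\leq\ord_tL_p$.

Let $C$ be the Selmer complex over $R$ with the condition $\RG(\QQ_p,\sF^\sharp)$ at $p$ and the unramified conditions elsewhere. Condition (L) holds at $p$ because $x\notin X^{\mathrm{exc}}$, and away from $p$ by Lemma \ref{inertia}. There is an exact triangle
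\begin{equation}\label{triangle}
\mathcal{C}\otimes R\longrightarrow C\longrightarrow\RG(\QQ_p,\sF^{-+})\otimes R\cong R[-1].
\end{equation}
By Lemma \ref{square} it shows that $\dim A=\dim B+1$.

\emph{Step 2: a norm system.} Pull back ${}_c\BF_m$ to the disc. By Theorem \ref{BF}(2), after multiplication by a power of $p$ independent of $m$, it is represented by a cocycle $\beta\colon G_{\QQ(\mu_m)}\to T[1/p]$ which takes values in $T$ on $G_{\QQ(\mu_{mp^\infty})}$. Since $m$ is prime to $\Sigma$, we can lift $\tau$ to the latter group. For any $\sigma\in G_{\QQ(\mu_m)}$ we have
\[
(\tau-1)\beta(\sigma)=\sigma\beta(\sigma^{-1}\tau\sigma)-\beta(\tau)\in T.
\]
So one further fixed power of $p$ makes all the classes integral. The integral lifts are unique up to $p$-power torsion, and this torsion is killed by $\det(\tau-1\mid T)$. Multiplying once more by a fixed power of $p$ therefore makes the norm relations hold integrally.

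Corestriction to the admissible fields now gives classes $(z,z_K)$. They satisfy the first two conditions for a norm system by Theorem \ref{BF}(1), and the local condition at $p$ by Theorem \ref{BF}(3). For $v\neq p$, the module $\HH^1(G_v,T)\otimes R$ is torsion by our choice of $x$, so it equals its saturated submodule $L_v$. Thus we have a norm system.

Suppose that $\nu$ is trivial on $Z$. The element $\sigma_c$ is trivial on every admissible $K$, because the primes dividing $c$ lie in $\Sigma$. Specialising Theorem \ref{BF}(4) at $x$ gives $(1-\sigma_d^2)\bar z_K=0$ for all $d$. As $[K:\QQ]$ is odd, $\bar z_K$ is fixed by $\Gal(K/\QQ)$. In this case we use Lemma \ref{divide} to divide the norm system by $t$.

\emph{Step 3: conclusion.} Let $\partial\colon\HH^1(C)\to R$ be the map given by \eqref{triangle}. In both cases Theorem \ref{BF}(5) shows that $\partial(z)$ divides $L_p$ in $R$. In particular $z\neq0$, and Theorem \ref{machine} applies. Using the long exact sequence of \eqref{triangle}, we obtain
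\begin{align*}
\len\HH^2(\mathcal{C}\otimes R)&=\len\operatorname{coker}\partial+\len\HH^2(C)\\
&\leq\len\operatorname{coker}\partial+\len\big(\HH^1(C)/Rz\big)=\ord_t\partial(z)\leq\ord_tL_p.\qedhere
\end{align*}
\end{proof}

\subsection{Removing the imprimitive factors}

Proposition \ref{imprimitive} also applies to $(\FF^*,\GG^*)$, and to the finitely many twists of both pairs given by Lemma \ref{twist}. We deduce \eqref{goal} in three cases.

If $Z$ is vertical, it follows from Lemma \ref{analytic}(2).

Suppose that $Z$ is not vertical and is not contained in $X_0$. By Lemma \ref{twist} there is a twist $(\FF\otimes\omega,\GG\otimes\omega^{-1})$ for which $\ord_ZL_p=\ord_Z\Lp$. So \eqref{goal} holds for that pair. Neither side of \eqref{goal} changes under twisting, by \S\ref{sheaf} and Lemma \ref{analytic}(3).

Finally, suppose that $Z\subset X_0$. Then $Z$ is not vertical, and the preceding case applies to $\iota Z$ and $(\FF^*,\GG^*)$. We conclude by \eqref{duality} and Lemma \ref{analytic}(3).

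\subsection{The CM case}\label{CM}

Suppose that $f$ and $g$ have complex multiplication by a field $K$ of discriminant $-D$, and that $p=\mathfrak{p}\bar{\mathfrak{p}}$ in $K$. Noble stabilisations are then ordinary, and $\FF,\GG$ are CM Hida families. Hence
\[
\Mb^*(1)=\Ind_K^{\QQ}\Psi_1\oplus\Ind_K^{\QQ}\Psi_2
\]
for two families of characters $\Psi_i$ of $G_K$. We choose them so that the local condition orthogonal to $\sF^{+o}$ is $(\Psi_1\oplus\Psi_2)|_{G_{\mathfrak{p}}}$. At $(k_1,k_2,j)$ their Hodge--Tate weights $(a,b)$ at $(\mathfrak{p},\bar{\mathfrak{p}})$ are
\begin{equation}\label{types}
(1+j,\ j-k_1-k_2-1)\qquad\text{and}\qquad(j-k_2,\ j-k_1).
\end{equation}
Let $\mathfrak{f}_i$ be the prime-to-$p$ conductor of $\Psi_i$. Then $\Psi_i$ maps each component of $X$ to a component $\mathcal{Y}_i$ of the character space of $\Gal(K(\mathfrak{f}_ip^\infty)/K)$. By \eqref{types} this map is smooth, and it is \'etale on each slice where $k_1$ is constant.

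We use two known results, extending scalars so as to contain the $p$-adic period $\Omega_p$.
\begin{itemize}
\item There is a non-zero function $\mathcal{K}_i$ on $\mathcal{Y}_i$, the Katz $p$-adic $L$-function \cite[II.4.14]{dS}. Its value at a crystalline character $\Psi$ with $0\leq-b<a$ is
\[
(\Omega_p/\Omega)^{a-b}\,(\sqrt{D}/2\pi)^{b}\,(a-1)!\,\big(1-\Psi(\mathfrak{p})/p\big)\big(1-\Psi^{-1}(\bar{\mathfrak{p}})\big)L(\Psi^{-1},0).
\]
\item Let $\mathfrak{X}_i$ be the Galois group of the maximal abelian pro-$p$ extension of $K(\mathfrak{f}_ip^\infty)$ unramified outside $\mathfrak{p}$. It is a torsion Iwasawa module, and its characteristic divisor on $\mathcal{Y}_i$ is the divisor of $\mathcal{K}_i$. This is the two-variable main conjecture of Rubin \cite[Theorem 4.1]{Rub}; see \cite{Vig} for branch characters of arbitrary order, and \cite[III.1]{dS} for the passage from elliptic units to $\mathcal{K}_i$.
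\end{itemize}

By Shapiro's lemma, $\mathcal{C}$ is the sum of the pullbacks of two Selmer complexes over $K$, defined on $\mathcal{Y}_1$ and $\mathcal{Y}_2$. By Poitou--Tate duality, the second cohomology of each is dual to a Selmer group with no condition at $\mathfrak{p}$, the strict condition at $\bar{\mathfrak{p}}$ and the unramified condition elsewhere. Inflation--restriction identifies it with $\mathfrak{X}_i$ outside codimension $2$, since the decomposition group at $\bar{\mathfrak{p}}$ is open in $\Gal(K(\mathfrak{f}_ip^\infty)/K)$. Pulling back along the smooth maps above gives
\[
\len_Z\cS=\ord_Z(\mathcal{K}_1\mathcal{K}_2)\quad\text{for every }Z.
\]

We now compare interpolation formulae, as in \cite[\S8]{HT}, at the critical points with $2j>k_1+k_2$. By \eqref{types}, the $L$-values, factorials and Euler factors at $p$ in $\mathcal{K}_1\mathcal{K}_2$ agree with those in $\Lp$. The total exponent of $\Omega_p/\Omega$ is $2k_1+2$, and that of $\sqrt{D}/2\pi$ is $2j-k_2-2k_1-1$. So, apart from the unit $(\sqrt{-D})^{\kappa_2}D^{-\bj}$, the values of $\Lp/\mathcal{K}_1\mathcal{K}_2$ depend only on $k_1$.

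By density, as in Lemma \ref{analytic}, the divisor of this ratio is supported on slices where $k_1$ is constant. Hence \eqref{goal} holds for all other $Z$. If $Z$ is such a slice, then $\mathcal{K}_1\mathcal{K}_2$ does not vanish on it, by \'etaleness. So $\len_Z\cS=0$, and \eqref{goal} follows from Lemma \ref{analytic}(2). This completes the proof of Theorem \ref{A}. \qed

\section{The opposite divisibility}

In this section we prove Theorem \ref{B}. The Beilinson--Flach class grows with order at most $\lambda$. We show that the image of a bounded class under $\Col^-$ grows with order at least $\lambda$, and that the ratio of the two controls $\Lp/\Fitt_0(\cS)$.

\subsection{A lower bound for growth}

Fix a component $\WW_i$ of $\WW$ and identify it with the open unit disc. For $s>0$, let $|\cdot|_s$ be the Gauss norm of radius $p^{-s}$, either in this variable or in $\pi$. On coefficients in $\OO(Y)$ we use the supremum norm. These norms are multiplicative.

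The Amice transform identifies distributions of order $\lambda$, as a Banach space, with the power series satisfying $|F|_s=O(s^{-\lambda})$ as $s\to0$ \cite[\S II.3]{Col}. Call a class in $\HH^1(G_\Sigma,\Mb)$ \emph{bounded} if it comes from $\HH^1(G_\Sigma,D_0(\Gamma,M))$.

\begin{lemma}\label{growth}
Let $z$ be a bounded class, and suppose that $l=\Col^-(z)$ is non-zero on $Y\times\WW_i$. Then $\limsup_{s\to0}s^\lambda|l|_s>0$.
\end{lemma}

\begin{proof}
This is clear if $\lambda=0$, so let $\lambda>0$. We use the usual log-growth estimate for a solution of a Frobenius equation. Specialise at a point $y$ with $l(y,\cdot)\neq0$, which can only decrease $|l|_s$, and project to the component $\WW_i$.

By \cite{CC}, the localisation of $z$ at $p$ lies in $\mathbf{D}^\dagger(M_y)^{\psi=1}$, where $\mathbf{D}^\dagger$ is the $(\varphi,\Gamma)$-module over the bounded Robba ring. Put $z'=(1-\varphi)z$. Its image in $\sF^{--}$ is $Fe$, where $F\neq0$ is the Mellin transform of $l$. Here $\varphi(e)=ue$ with $|u|=p^\lambda$.

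The vectors $\varphi^n(z')$ lie in a lattice over the integral bounded Robba ring, which is a discrete valuation ring. So there is a relation $\varphi^d(z')=\sum_{n<d}c_n\varphi^n(z')$, where the $c_n$ have integral coefficients. It gives
\[
u^d\varphi^d(F)=\sum_{n<d}c_nu^n\varphi^n(F).
\]
For small $s$ we have $|\varphi^n(F)|_s=|F|_{p^ns}$. By log-convexity we also have $|c_n|_s\leq p^{Cs}$ for some $C\geq0$. Put $m(s)=s^\lambda|F|_s$ and $m^*(s)=\max_{0\leq n<d}m(p^ns)$. The relation gives $m(p^ds)\leq p^{Cs}m^*(s)$, and hence $m^*(ps)\leq p^{Cs}m^*(s)$. Iterating from a small $s_0$, we find
\[
m^*(p^{-n}s_0)\geq p^{-Cs_0}m^*(s_0)>0\quad\text{for all }n.
\]
Thus $|F|_s$ is not $o(s^{-\lambda})$.

If $|l|_s$ were $o(s^{-\lambda})$, then $l$ would be a limit of polynomials, hence of measures, in $D_\lambda(\Gamma,E)$. Its Mellin transform $F$ would be a limit of bounded series in the corresponding norm, and so would be $o(s^{-\lambda})$. This is a contradiction.
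\end{proof}

\subsection{Proof of Theorem \ref{B}}

We work on $Y\times\WW_i$. Fix $c$, and write $\BF={}_c\BF_1$,
\[
\mathcal{H}=\HH^1(G_\Sigma,\Mb),\qquad\mathcal{N}=\HH^1(\QQ_p,\sF^{-o}).
\]
The sheaf $\mathcal{H}$ is torsion-free, because no fibre of $\Mb$ has invariants. Outside $X^{\mathrm{exc}}$, the sheaf $\mathcal{N}$ is an extension of the line bundle $\HH^1(\QQ_p,\sF^{--})$ by the line bundle $\HH^1(\QQ_p,\sF^{-+})$.

The complex $\mathcal{C}$ is generically acyclic by Theorem \ref{A}, and so are the local complexes away from $p$. Hence $\mathcal{H}\to\mathcal{N}$ is injective and is generically an isomorphism. By \eqref{cone}, its cokernel is a subquotient of $\cS$.

Bounded classes generate $\mathcal{H}$ \cite[Proposition 2.4.2]{LZ16}. So there is a bounded class $z$ with $l=\Col^-(z)\neq0$. By Theorem \ref{BF}(3) and (5), the classes $\BF$ and $z$ are linearly independent.

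Choose $\sigma_0\in G_\Sigma$ whose image in $\Gamma$ has infinite order, so that $\det(\sigma_0-1\mid\Mb)\neq0$. For $\sigma\in G_\Sigma$ and a cocycle $\beta$, consider the coordinates of
\[
\det(\sigma_0-1)\,\beta(\sigma)-(\sigma-1)\operatorname{adj}(\sigma_0-1)\,\beta(\sigma_0),
\]
where $\operatorname{adj}$ is the adjugate. They vanish on coboundaries, so they are linear forms on $\mathcal{H}$. Their common kernel is torsion, hence zero. We can therefore find two of them, $\phi_1$ and $\phi_2$, with
\[
b=\phi_1(\BF)\phi_2(z)-\phi_2(\BF)\phi_1(z)\neq0 .
\]
The Galois action on $\Mb$ is given by bounded matrices. So the functions $\phi_1(z),\phi_2(z)$ are bounded, and Theorem \ref{BF}(2) gives $|b|_s=O(s^{-\lambda})$.

Let $Z$ be a prime divisor, and let $\mathcal{H}_0$ be the span of $\BF$ and $z$. On the one hand,
\[
\len_Z(\mathcal{N}/\mathcal{H}_0)=\len_Z(\mathcal{N}/\mathcal{H})+\len_Z(\mathcal{H}/\mathcal{H}_0)\leq\len_Z\cS+\ord_Zb .
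\]
On the other hand, computing with the filtration of $\mathcal{N}$ and using Theorem \ref{BF}(5),
\[
\len_Z(\mathcal{N}/\mathcal{H}_0)\geq\ord_Z\frac{\Col^+(\BF)}{h^+}+\ord_Z\frac{l}{h^-}\geq\ord_Z\frac{\Lp\cdot l}{a_0h^+h^-}.
\]
Put $h=a_0h^+h^-b/l$. These two inequalities and Theorem \ref{A} give
\[
\ord_Zh\geq\ord_Z\Lp-\len_Z\cS\geq0 .
\]
So $h$ is analytic and $h\cdot\Fitt_0(\cS)\subset(\Lp)$. By Lemma \ref{growth}, $|h|_s$ is bounded along a sequence $s\to0$. Since $|h|_s$ increases as $s$ decreases, $h$ is bounded.

Finally, suppose that $\Lp(y,\cdot)\neq0$ on $\WW_i$. Choose a disc in $Y$ through $y$, with coordinate $t$ vanishing at $y$, over which $h$ is not identically zero. On the product of this disc and $\WW_i$, write $h=t^nh'$ with $h'$ bounded and $h'(y,\cdot)\neq0$. The invertible ideal $\Lp\cdot\Fitt_0(\cS)^{-1}$ contains $h$, and its divisor does not contain $\{t=0\}$. So it contains $h'$. A non-zero bounded function on $\WW_i$ has only finitely many zeros, and the second assertion of Theorem \ref{B} follows. \qed

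\end{document}
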